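\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Cones and helicoids as stationary isothermic interfaces\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two media of equal conductivity fill $\R^N$ and start at temperatures $0$ and $1$. We ask which interfaces stay at temperature $1/2$ for all time. In $\R^3$ the connected smooth ones are the plane and the helicoid, while for $N\ge4$ they were only known to be minimal. We prove in every dimension, with no regularity assumption, that the interface is an algebraic cone unless the temperature tends to $1/2$ faster than every power of time. In particular, a smooth interface with Euclidean area growth is a hyperplane, even where the Bernstein theorem fails. We also show that cylinders over the helicoid are the only non-flat smooth interfaces that are algebraic modulo a lattice, and we obtain a curvature estimate in every dimension. In $\R^4$ we determine all connected smooth interfaces.
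\end{abstract}

\section{Introduction}\label{s1}

Let $N\ge2$, and let $\Omega\subset\R^N$ be an open set with $\partial\Omega=\partial(\R^N\setminus\overline\Omega)\ne\emptyset$. Let $u=u(x,t)$ be the bounded solution of
\begin{equation}\label{cauchy}
u_t=\Delta u\ \text{ in }\R^N\times(0,\infty),\qquad u=\mathcal X_{\R^N\setminus\Omega}\ \text{ on }\R^N\times\{0\}.
\end{equation}
Throughout the paper we assume that the interface is a stationary isothermic surface, in the sense that
\begin{equation}\label{half}
u(x,t)=\tfrac12\quad\text{for every }(x,t)\in\partial\Omega\times(0,\infty).
\end{equation}
If $\partial\Omega$ has a smooth point, then $1/2$ is the only possible constant. By uniqueness for the Laplace transform, \eqref{half} says that $\partial\Omega$ bisects the volume of every ball centered on it. The question of finding such surfaces goes back to Cimmino \cite{C}.

Condition \eqref{half} is the case left open by the known characterizations of hyperplanes. For three-layered conductors, Sakaguchi \cite[Theorem 1.1]{S} proved that a stationary isothermic interface which is an entire graph is flat. Among his hypotheses is that $N\le8$ or that the graph has bounded slope, because the proof passes through the theorems of Bernstein and Moser. For two media with different conductivities, Cavallina, Sakaguchi and Udagawa \cite[Theorem 1.1]{CSU} showed that a connected, uniformly $C^6$ interface at constant temperature is a hyperplane in every dimension. For equal conductivities this is false, since the helicoid $\mathcal H\subset\R^3$ satisfies \eqref{half}. In this case \cite[Theorem 1.2]{CSU}, which rests on the work of Nitsche \cite{N} and of Magnanini, Prajapat and Sakaguchi \cite{MPS}, states that a connected $C^0$ interface is a line if $N=2$, and a plane or a helicoid if $N=3$. For $N\ge4$ it gives only that the interface is minimal.

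In higher dimensions there are many more examples. Indeed, \eqref{half} holds if each point of $\partial\Omega$ is fixed by an isometry that exchanges the two media; compare \cite{CH}. This applies to $\Omega=\{P>0\}$ when $P$ is
\begin{equation}\label{examples}
|x|^2-|y|^2\ \text{ on }\R^n\times\R^n,\qquad \det X\ \text{ on }\R^{n\times n},\qquad \im(z_1z_2e^{iw})\ \text{ on }\C^2\times\R .
\end{equation}
The first two interfaces are cones, and the third is a periodic family of cones. Our first two theorems explain this structure. They assume no regularity of $\partial\Omega$.

\begin{theorem}\label{T1}
Exactly one of the following holds.
\begin{itemize}
\item[\rm(1)] After a translation, $\Omega=\{P>0\}$ for a homogeneous harmonic polynomial $P$.
\item[\rm(2)] For every $m$, the function $u-\frac12$ and all its spatial derivatives are $O(t^{-m})$ as $t\to\infty$, locally uniformly in $\R^N$.
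\end{itemize}
Case {\rm(1)} occurs if
\begin{equation}\label{area}
\liminf_{R\to\infty}R^{1-N}\,\mathrm{area}(\partial\Omega\cap B_R)<\infty .
\end{equation}
It also occurs if there are balls $B_{r_j}(z_j)$ disjoint from $\partial\Omega$ with $r_j\to\infty$ and $|z_j|=O(r_j)$.
\end{theorem}

The helicoid falls under (2). To include it, let $\Lambda$ be a discrete group of translations, possibly trivial. Let $W$ be its span and $V=W^\perp$, and write points of $\R^N$ as $(x,w)\in V\oplus W$. Put $\Lambda^*=\{\xi\in W:\xi\cdot\Lambda\subset2\pi\mathbb Z\}$, and let $\cP$ be the ring of finite sums
\[
Q(x,w)=\sum_{\xi\in\Lambda^*}Q_\xi(x)e^{i\xi\cdot w},\qquad Q_\xi\text{ polynomials on }V.
\]
We say that $\Omega$ is \emph{of finite type} if, for some $\Lambda$, we have $\Omega+\Lambda=\Omega$ and some nonzero $Q\in\cP$ vanishes on $\partial\Omega$. By Lemma \ref{L3} below, a periodic $\Omega$ is of finite type unless the temperature tends to $1/2$ faster than its lowest Fourier mode by every power of $t$. In particular, finite type is automatic when $\Lambda$ has rank $N$.

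\begin{theorem}\label{T2}
Let $\Omega$ be of finite type. Then, after a translation, $\Omega=\{P>0\}$ for a real $P\in\cP$ which is homogeneous in $x$ and satisfies $\Delta_xP=0$ and $\Delta_wP=-k^2P$ for some $k\ge0$.
\end{theorem}

The next two theorems concern smooth interfaces. We denote the shape operator of $\partial\Omega$ by $A$. A $C^1$ interface is real analytic by Lemma \ref{L1}, so $A$ is defined.

\begin{theorem}\label{T3}
Let $\partial\Omega$ be of class $C^1$.
\begin{itemize}
\item[\rm(1)] If $\Omega$ is of finite type, then $\partial\Omega$ is a hyperplane, a union of equally spaced parallel hyperplanes, or similar to $\mathcal H\times\R^{N-3}$. In case {\rm(1)} of Theorem \ref{T1}, and so under \eqref{area}, it is a hyperplane.
\item[\rm(2)] If $N=4$ and $\partial\Omega$ is connected, then $\partial\Omega$ is a hyperplane or similar to $\mathcal H\times\R$. More generally, for $N\ge4$, a connected $\partial\Omega$ on which $A$ has rank at most two is a hyperplane or similar to $\mathcal H\times\R^{N-3}$.
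\end{itemize}
\end{theorem}

\begin{theorem}\label{T4}
Let $\partial\Omega$ be of class $C^1$, let $y\in\partial\Omega$ and $K\ge1$. If a ball $B_r(z)$ with $|z-y|\le Kr$ is disjoint from $\partial\Omega$, then $|A|(y)\le C/r$, where $C$ depends only on $N$ and $K$.
\end{theorem}

Theorem \ref{T3}(2) solves Cimmino's problem in $\R^4$, with no assumption on curvature, topology or growth. Theorem \ref{T3}(1) shows that the dimension barrier in the Bernstein theorem disappears under \eqref{half}. For example, the minimal graphs of \cite{BDG} are not stationary isothermic, although the Simons cone is, by \eqref{examples}. Theorem \ref{T4} resembles the one-sided curvature estimate of Colding and Minicozzi \cite{CM} for minimal disks in $\R^3$.

We do not obtain an unconditional classification for $N\ge5$. We expect the list in Theorem \ref{T3}(1) to contain all smooth interfaces, but we cannot exclude one that is not of finite type and on which $A$ has rank at least three somewhere.

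We use two strategies. The first concerns large times. The function $1-2u$ is divisible by an equation $P$ of the interface, and the gradient of the quotient is tangent to the interface. As $t\to\infty$ this gradient produces a linear tangent field $Sx$. Invariance of the initial data under $Sx$ then shows that every $S^nx$ is tangent too, and this forces a cone. The appearance of harmonic polynomials and cones is familiar from the work of Agranovsky and Quinto \cite{AQ} on vanishing circular means of compactly supported functions. The second strategy concerns short times. It combines an expansion of the kind used in \cite{N,MPS} with the Gauss parametrization of Dajczer and Gromoll \cite{DG}. Splitting theorems for minimal hypersurfaces with nullity are known under curvature bounds \cite{HSV,DKSV}; here an identity coming from \eqref{half} replaces those bounds.

Section \ref{s2} contains four lemmas. Section \ref{s3} proves Theorems \ref{T1} and \ref{T2}, and Section \ref{s4} derives Theorems \ref{T3}(1) and \ref{T4} from them. Section \ref{s5} proves Theorem \ref{T3}(2). The Appendix treats minimal hypersurfaces defined by trigonometric polynomials.

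\section{Preliminaries}\label{s2}

Set
\[
M=\partial\Omega,\qquad f=\mathcal X_\Omega-\mathcal X_{\R^N\setminus\Omega},\qquad v=1-2u=e^{t\Delta}f .
\]
Since $|f|\le1$, each $v(\cdot,t)$ extends to an entire function on $\C^N$, and
\begin{equation}\label{bounds}
|v(z,t)|\le e^{|\im z|^2/4t},\qquad \sup_{\R^N}|\partial^\alpha v(\cdot,t)|\le C_\alpha t^{-|\alpha|/2}.
\end{equation}
Differentiating \eqref{half} in $t$ gives
\begin{equation}\label{vanish}
v=\Delta v=0\quad\text{on }M\times(0,\infty).
\end{equation}

\begin{lemma}\label{L1}
For every $t>0$ we have $v>0$ in $\Omega$ and $v<0$ outside $\overline\Omega$. Thus $M=\{v(\cdot,t)=0\}$. If $M$ is of class $C^1$ near $y\in M$, then $\nabla v(y,t)\ne0$ for small $t$, and $M$ is real analytic near $y$.
\end{lemma}

\begin{proof}
The function $\mathcal X_\Omega\max\{-v,0\}$ is continuous for $t>0$ and solves the heat equation where it is positive. It is therefore a bounded subsolution. It tends to $0$ in $L^1_{loc}$ as $t\to0$, so it vanishes. The strong maximum principle gives $v>0$ in $\Omega$, and the exterior is treated in the same way.

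At a $C^1$ point, $v(y+\sqrt t\,\cdot,t)$ converges in $C^1_{loc}$, as $t\to0$, to the solution for a half-space at time $1$. The gradient of that solution does not vanish. The implicit function theorem gives analyticity.
\end{proof}

The next lemma is a standard division estimate. Write $\|Q\|$ for the supremum of $|Q|$ over the unit ball of $\C^n$.

\begin{lemma}\label{L2}
Let $\mathcal E$ be a finite-dimensional space of entire functions on $\C^n$. There is $C$ such that $|g(0)|\,\|Q\|\le C\|gQ\|$ for all $Q\in\mathcal E$ and all entire $g$.
\end{lemma}

\begin{proof}
Let $\|Q\|=1$. There is a circle in the unit ball, centered at $0$ and lying in a complex line, on which $Q$ has no zero. All nearby elements of $\mathcal E$ are uniformly bounded away from zero on this circle. Apply the maximum principle to $g$ on the disc, and use the compactness of the unit sphere of $\mathcal E$.
\end{proof}

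If $\Omega+\Lambda=\Omega$, we expand $f=\sum_{\xi\in\Lambda^*} f_\xi(x)e^{i\xi\cdot w}$, where $|f_\xi|\le1$. Then
\begin{equation}\label{fourier}
v=\sum_{\xi\in\Lambda^*}e^{-t|\xi|^2}\,(e^{t\Delta_x}f_\xi)(x)\,e^{i\xi\cdot w}.
\end{equation}

\begin{lemma}\label{L3}
Let $\Omega+\Lambda=\Omega$ and $k_0=\min\{|\xi|:f_\xi\ne0\}$. If no nonzero element of $\cP$ vanishes on $M$, then $e^{k_0^2t}v=O(t^{-m})$ in $C^\infty_{loc}(\R^N)$ as $t\to\infty$, for every integer $m\ge0$.
\end{lemma}

\begin{proof}
In \eqref{fourier}, discard the terms with $|\xi|>k_0$, and replace each remaining $e^{t\Delta_x}f_\xi$ by its Taylor polynomial of degree $2m$ at the origin. By the derivative bound in \eqref{bounds}, applied to $f_\xi$, we get
\[
e^{k_0^2t}v=Q_t+O(t^{-m-1/2})\quad\text{in }C^\infty_{loc},
\]
where $Q_t$ lies in a fixed finite-dimensional subspace of $\cP$. Suppose that $\|Q_{t_j}\|\ge t_j^{-m}$ for a sequence $t_j\to\infty$. Then a subsequence of $e^{k_0^2t_j}v(\cdot,t_j)/\|Q_{t_j}\|$ converges locally uniformly to a nonzero element of $\cP$, and this element vanishes on $M$. Hence $\|Q_t\|<t^{-m}$ for large $t$.
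\end{proof}

\begin{lemma}\label{L4}
Let $M$ be of class $C^1$. Then $\tr A=\tr A^3=0$. If also $\tr A^5\equiv0$, then
\begin{equation}\label{extra}
\Div_M\big(A\nabla|A|^2\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Near a given point, write $M$ as the graph of $F(y)$, $y\in\R^{N-1}$, with $F(0)=0$ and $\nabla F(0)=0$. Integrate the heat kernel in the normal variable and expand the error function. Up to a nonzero factor, $v(0,t)$ is then asymptotic, as $t\to0$, to the average of
\[
F-\frac{F^3}{12t}+\frac{F^5}{160t^2}-\cdots
\]
against the heat kernel of $\R^{N-1}$. The average of a function $\varphi$ is asymptotic to $\sum t^j\Delta^j\varphi(0)/j!$, and $F=O(|y|^2)$. The coefficients of $t$, $t^2$ and $t^3$ therefore give, at $y=0$,
\begin{equation}\label{three}
\Delta F=0,\qquad \Delta^2F-\tfrac1{36}\Delta^3(F^3)=0,\qquad \Delta^3F-\tfrac1{48}\Delta^4(F^3)+\tfrac1{3200}\Delta^5(F^5)=0 .
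\end{equation}
By the first identity $M$ is minimal. So, with summation over repeated indices,
\begin{equation}\label{mse}
\Delta F=\frac{F_iF_jF_{ij}}{1+|\nabla F|^2}.
\end{equation}
At the origin we obtain $\Delta^2F=2\tr A^3$ and $\Delta^3(F^3)=48\tr A^3$, where $A=D^2F(0)$. The second identity gives $\tr A^3=0$.

Now let $\tr A^5=0$ as well. Every complete contraction of five copies of $A$ contains a trace of odd order, and so vanishes. By \eqref{mse}, the quadratic and cubic Taylor terms of $F$ are harmonic, and the Laplacian of the quartic term is cubic in $A$. In the last identity of \eqref{three} we may therefore drop $F^5$, drop the denominator of \eqref{mse}, and treat $F$ as harmonic inside triple products.

On a product of three harmonic functions, $\Delta$ acts as $2(a+b+c)$, where $a,b,c$ contract one derivative between each of the three pairs of factors. The expression $F_iF_jF_{ij}$ corresponds to $(ab+bc+ca)/3$. At the origin, only monomials that put at least two derivatives on every factor contribute. In degree four these are the three monomials of type $a^2b^2$ and the three of type $a^2bc$. They give, respectively,
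\[
I=F_{ij}F_{kl}F_{ijkl}\qquad\text{and}\qquad J=F_{ij}F_{ikl}F_{jkl}.
\]
Thus $\Delta^3F=\frac43(6I+15J)$ and $\Delta^4(F^3)=16(18I+36J)$, and \eqref{three} becomes $2I+8J=0$.

Simons' identity $\Delta_MA=-|A|^2A$ gives $0=\Delta_M\tr A^3=6J$. Hence $I=J=0$. Finally, $\Div_MA=0$ by the Codazzi equation, and $\nabla^2A$ differs from $D^4F$ at the origin by terms cubic in $A$. So the left side of \eqref{extra} equals $A^{ij}\nabla_i\nabla_j|A|^2=2I+2J=0$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}: large times}\label{s3}

\subsection*{Proof of Theorem \ref{T2}}

\emph{Step 1. An equation for $M$.} The ring $\cP$ is the coordinate ring of $V_\C\times(W_\C/\Lambda)$, a product of copies of $\C$ and $\C^*$, and it has unique factorization. Take a nonzero element that vanishes on $M$. Let $P$ be the product of those of its distinct irreducible factors that vanish on a subset of $M$ of positive $(N-1)$-dimensional measure.

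Every nonempty relatively open subset of $M$ has positive measure, because $M$ is the common boundary of two disjoint open sets that fill its complement. Hence $P=0$ on $M$. A real subset of positive measure in an irreducible complex hypersurface is a set of uniqueness for holomorphic functions on it. Therefore every $\Lambda$-periodic entire function that vanishes on $M$ is divisible by $P$. In particular
\[
v=gP,\qquad g(\cdot,t)\text{ entire},
\]
and by Lemma \ref{L1} the real zero set of $P$ is exactly $M$.

The function $\overline{P(\bar z)}$ has the same irreducible factors as $P$, so it equals $ce^{i\xi\cdot w}P$ for some $|c|=1$ and $\xi\in\Lambda^*$. Multiplying $P$ by a square root of this unit, we make $P$ real on $\R^N$, with $P(\cdot+\lambda)=\pm P$ for $\lambda\in\Lambda$. The set $\{P=|\nabla P|=0\}$ has dimension at most $N-2$, so its complement is connected. Across the rest of $M$, both $f$ and $P$ change sign. After possibly replacing $P$ by $-P$, we get $\Omega=\{P>0\}$. Since $\Omega$ is periodic, $P$ still belongs to $\cP$.

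Let $d$ be the degree of $P$ in $x$. Let $\Xi=\{\xi:P_\xi\ne0\}$ be its set of frequencies, so that $\Xi=-\Xi$, and put $k=\max_\Xi|\xi|$. Degrees in $x$ and convex hulls of frequencies add under multiplication. This gives the following fact.
\begin{itemize}
\item[$(*)$] If $Q\in\cP$ vanishes on $M$, has degree at most $d$ in $x$ and has its frequencies in $\Xi$, then $Q$ is a constant multiple of $P$. If its degree is less than $d$, then $Q=0$.
\end{itemize}
We discard the directions of $V$ along which $P$ is constant, since $f$ and $v$ are constant along them too. By $(*)$, we may thus assume that
\begin{equation}\label{noconst}
e\in V\ \text{ and }\ e\cdot\nabla_xP=0\text{ on }M\quad\Longrightarrow\quad e=0 .
\end{equation}

\emph{Step 2. The quotient is almost independent of $w$.} The complex translates of $P$ span a finite-dimensional space. Under translation by $(x,w)$, a top-degree coefficient of $P_\xi$ is multiplied by $e^{i\xi\cdot w}$. So the translate has norm at least $ce^{-\xi\cdot\eta}$ for each $\xi\in\Xi$, where $\eta=\im w$. Lemma \ref{L2} and \eqref{bounds} give
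\[
|g(x,w,t)|\le C\exp\Big(\xi\cdot\eta+\frac{(|\im x|+1)^2+(|\eta|+1)^2}{4t}\Big).
\]
Let $g_\zeta(x,t)$, $\zeta\in\Lambda^*$, be the Fourier coefficients of $g$ in $w$. Choose $\xi\in\Xi$ with $|\xi|=k$ and $\xi\cdot\zeta\ge0$, and compute $g_\zeta$ on the torus $\eta=-2t(\xi+\zeta)$. For $t\ge1$ and complex $x$ with $|x|\le R\sqrt t$, we obtain
\[
|g_\zeta(x,t)|\le C_R\,e^{|\xi+\zeta|-t|\xi+\zeta|^2}\le C'_R\,e^{|\zeta|-t(k^2+|\zeta|^2)} .
\]
Put $G=e^{k^2t}g_0$. Then, for some $\delta>0$ and uniformly for $|x|\le R\sqrt t$ and $|\im w|\le1$,
\begin{equation}\label{G}
G=O(1),\qquad e^{k^2t}g=G(x,t)+O(e^{-2\delta t}).
\end{equation}
Comparing Fourier coefficients in $v=gP$, we find on the same set of $x$ that
\begin{equation}\label{coeff}
e^{t(k^2-|\xi|^2)}\,e^{t\Delta_x}f_\xi=P_\xi G+O(e^{-\delta t})\qquad(\xi\in\Xi).
\end{equation}

\emph{Step 3. Rescaling.} Let $P^0$ be the part of $P$ that is homogeneous of degree $d$ in $x$, and put $f^0=\sgn P^0$. Then $f(\sqrt t\,x,w)\to f^0(x,w)$ almost everywhere as $t\to\infty$. Hence
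\[
(e^{t\Delta_x}f_\xi)(\sqrt t\,x)\to (e^{\Delta_x}f^0_\xi)(x)\quad\text{locally uniformly in }V_\C .
\]
The right side of \eqref{coeff} grows at most polynomially in $t$. So $f^0_\xi=0$ for all $\xi\in\Xi$ with $|\xi|<k$.

The integral of $f^0P^0e^{-|x|^2/4}$ over $V\times(W/\Lambda)$ is positive. We can therefore fix $\xi\in\Xi$ with
\[
\int_V f^0_\xi\,\overline{P^0_\xi}\,e^{-|x|^2/4}\,dx\ne0 .
\]
For this $\xi$ we have $|\xi|=k$ and $P^0_\xi\ne0$. The derivatives of $e^{\Delta_x}f^0_\xi$ at the origin are the Gaussian moments of $f^0_\xi$ against Hermite polynomials. Hence $e^{\Delta_x}f^0_\xi$ vanishes at the origin to order at most $d$.

Set $\Psi_t(x)=t^{d/2}G(\sqrt t\,x,t)$. By \eqref{coeff}, the product of $\Psi_t$ with $t^{-d/2}P_\xi(\sqrt t\,x)$ converges to $e^{\Delta_x}f^0_\xi$. The second factor converges to $P^0_\xi$, so Lemma \ref{L2} shows that $\Psi_t$ is locally bounded. Therefore $\Psi_t\to\Psi$ locally uniformly in $V_\C$, where $\Psi$ is entire, real on $V$, and
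\begin{equation}\label{Psi}
P^0_\xi\,\Psi=e^{\Delta_x}f^0_\xi,\qquad \Psi(0)\ne0 .
\end{equation}
Here $\Psi(0)\ne0$ because $P^0_\xi$ already vanishes to order $d$.

Put $S=D^2\Psi(0)$ and $b_t=\sqrt t\,\nabla\Psi_t(0)$. By \eqref{G} and Cauchy's estimates, as $t\to\infty$,
\begin{align}
t^{d/2}e^{k^2t}v&\to\Psi(0)P\quad\text{in }C^\infty_{loc}(\R^N),\label{lim1}\\
t^{d/2+1}e^{k^2t}\,(\nabla_xg,\nabla_wg)&=(b_t+Sx,\,0)+o(1)\quad\text{locally uniformly.}\label{lim2}
\end{align}

\emph{Step 4. A linear tangent field.} By \eqref{vanish} and \eqref{lim1}, $\Delta P=0$ on $M$. By $(*)$, $\Delta P$ is a multiple of $P$, and the coefficient $P^0_\xi$ shows that the factor is $-k^2$. So $\Delta_xP_\zeta=(|\zeta|^2-k^2)P_\zeta$ for all $\zeta\in\Xi$. Comparing degrees gives
\begin{equation}\label{harm}
\Delta_xP=0,\qquad \Delta_wP=-k^2P .
\end{equation}
On $M$ we now have $0=\Delta(gP)=2\nabla g\cdot\nabla P$.

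If $b_t$ were unbounded as $t\to\infty$, dividing \eqref{lim2} by $|b_t|$ would contradict \eqref{noconst}. So $b_t\to b$ along a sequence, and $(Sx+b)\cdot\nabla_xP=0$ on $M$. A translation in $V$ does not change $P^0$, $\Psi$ or $S$, and it allows us to assume that $Sb=0$. By $(*)$,
\[
(Sx+b)\cdot\nabla_xP=cP .
\]
On elements of $\cP$ of degree at most $d$, the operator $Sx\cdot\nabla_x$ is diagonalizable, the operator $b\cdot\nabla_x$ is nilpotent, and the two commute. An eigenvector of their sum is annihilated by the nilpotent part. Hence $b\cdot\nabla_xP=0$, and $b=0$ by \eqref{noconst}.

\emph{Step 5. Powers of $S$.} Call a symmetric map $T$ of $V$ \emph{tangent} if $Tx\cdot\nabla_xP=0$ on $M$. By Step 4, $S$ is tangent. Let $T$ be tangent and commute with $S$, and write $\Delta_T=\sum T_{ij}\partial_{x_i}\partial_{x_j}$.

By $(*)$, $Tx\cdot\nabla_xP$ is a multiple of $P$. So $f=\sgn P$ is invariant under the maps $e^{sT}$, that is, $Tx\cdot\nabla_xf=0$ in the sense of distributions. Since $e^{t\Delta}x_j=(x_j+2t\partial_{x_j})e^{t\Delta}$, it follows that
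\begin{equation}\label{scal}
(Tx\cdot\nabla_x+2t\Delta_T)\,v=0 .
\end{equation}
On $M$ the first term equals $g\,Tx\cdot\nabla_xP=0$. Hence $\Delta_Tv=0$ on $M$, and \eqref{lim1} and $(*)$ give $\Delta_TP\equiv0$. On $M$ we therefore have
\[
0=\Delta_T(gP)=2\,T\nabla_xg\cdot\nabla_xP .
\]
Passing to the limit in \eqref{lim2} along our sequence, we conclude that $TS$ is tangent.

By induction, $S^n$ is tangent for every $n\ge1$. The orthogonal projection $\Pi$ onto the range of $S$ is a linear combination of these powers, so it is tangent too. Write $x'=\Pi x$ and $x''=x-x'$. Then $P$ is homogeneous of some degree $d'$ in $x'$, and $\Delta_{x'}P=0$. By \eqref{harm}, also $\Delta_{x''}P=0$.

\emph{Step 6. Conclusion.} The function $P^0$ is homogeneous of degree $d-d'$ in $x''$. So $f^0$ is invariant under dilations of $x''$. As in \eqref{scal}, and by \eqref{Psi},
\[
(x''\cdot\nabla_{x''}+2\Delta_{x''})\,(P^0_\xi\Psi)=0 .
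\]
The Taylor terms of degree $d$ in this identity give
\[
(d-d')\,\Psi(0)\,P^0_\xi+\Delta_{x''}\big(P^0_\xi\;x\cdot Sx\big)=0 .
\]
The second term vanishes, because $x\cdot Sx$ depends only on $x'$ and $\Delta_{x''}P^0_\xi=0$. Hence $d'=d$. Thus $P$ has degree $d$ in $x$ and is homogeneous of degree $d$ in $x'$, so it is homogeneous in $x$. Together with \eqref{harm}, this proves the theorem. \qed

\subsection*{Proof of Theorem \ref{T1}}

If (2) fails, Lemma \ref{L3} with $\Lambda=\{0\}$ shows that a nonzero polynomial vanishes on $M$. Then Theorem \ref{T2} gives (1). If (1) holds, then $v(x,t)=v(x/\sqrt t,1)$. Some derivative of $v(\cdot,1)$ at the origin is nonzero, so (2) fails.

Let $f^\infty$ be a weak-$*$ limit in $L^\infty(\R^N)$ of $f(R_j\,\cdot)$, where $R_j\to\infty$. Then
\begin{equation}\label{weak}
R_j^{|\alpha|}\,\partial^\alpha v(0,R_j^2)\to\partial^\alpha(e^\Delta f^\infty)(0)\quad\text{for every }\alpha .
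\end{equation}
In case (2) all these limits vanish, so $f^\infty=0$. Under \eqref{area}, compactness in $BV(B_1)$ provides a limit with $|f^\infty|=1$ in $B_1$. Under the assumption on balls, taking $R_j=r_j$ provides a limit with $|f^\infty|=1$ on a unit ball. In both situations (2) is excluded. \qed

\section{Proofs of Theorems \ref{T3}(1) and \ref{T4}}\label{s4}

\subsection*{Proof of Theorem \ref{T3}(1)}

Let $P$ and $d$ be as in Section \ref{s3}. On $M$ we have $\nabla v=g\nabla P$, so $\nabla P\ne0$ there by Lemma \ref{L1}. If $d\ge2$, then $P$ and $\nabla P$ both vanish at $x=0$. Hence $d\le1$. When $\Lambda=\{0\}$, this already shows that $M$ is a hyperplane. So let $W\ne\{0\}$.

Suppose that $d=0$. Then $P$ is a trigonometric polynomial, and $M$ is minimal by Lemma \ref{L4}. By Lemma \ref{LA} in the Appendix, the components of $M$ are hyperplanes. They are disjoint, hence parallel. So $f$ depends on one variable only, and by \eqref{lim1} the same is true of $P$. Since $P''=-k^2P$, the hyperplanes are equally spaced.

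Suppose that $d=1$. Then $P=x\cdot a(w)$, where $a:W\to V$ is a trigonometric polynomial. It has no zero, since $\nabla P\ne0$ at the points $(0,w)\in M$. Since $M$ is minimal and $\Delta P=0$ on $M$, we have $D^2P(\nabla P,\nabla P)=0$ on $M$. With subscripts denoting derivatives in $w$, this reads
\[
2\sum_i(a\cdot a_i)(x\cdot a_i)+\sum_{i,j}(x\cdot a_{ij})(x\cdot a_i)(x\cdot a_j)=0\qquad\text{whenever }x\cdot a=0 .
\]
The two sums have different degrees in $x$, so each of them vanishes. Thus, for each fixed $x$, the trigonometric polynomial $p=x\cdot a$ satisfies
\[
\Delta p=0\quad\text{and}\quad D^2p(\nabla p,\nabla p)=0\qquad\text{on }\{p=0\}.
\]
The regular part of its zero set is therefore minimal. By Lemma \ref{LA}, at each point of $M$ the vector $\nabla_wP$ is a multiple of an element of $\Lambda^*$.

As $\Lambda^*$ is countable, Baire's theorem gives a unit vector $e\in W$ and a nonempty open subset of $M$ on which $\nabla_wP$ is a multiple of $e$. Let $e'\in W$ be orthogonal to $e$. For $w$ in an open set, $x\cdot\partial_{e'}a(w)=0$ holds for an open set of $x\in a(w)^\perp$, so $\partial_{e'}a$ is parallel to $a$. By analyticity, $a/|a|=\gamma(s)$ depends only on $s=e\cdot w$.

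Now $M=\{x\cdot\gamma(s)=0\}$, and the minimal surface equation for this hypersurface reduces to $x\cdot\gamma''=0$ for $x\perp\gamma$. Hence $\gamma$ is a geodesic of the unit sphere of $V$, parametrized with constant speed $\kappa\ge0$. In suitable coordinates,
\[
M=\{x_1\cos\kappa s+x_2\sin\kappa s=0\}.
\]
This is a hyperplane if $\kappa=0$, and it is similar to $\mathcal H\times\R^{N-3}$ otherwise. \qed

\subsection*{Proof of Theorem \ref{T4}}

Suppose not. After scaling to $r=1$, there are sets $\Omega_j$ satisfying the hypotheses and points $y_j\in M_j$ with $|A_j|(y_j)\to\infty$. Let $y_j'$ maximize $(1-|y-y_j|)\,|A_j|(y)$ over $M_j\cap \overline{B_1(y_j)}$. Move $y_j'$ to the origin and dilate by $R_j=|A_j|(y_j')\to\infty$. Keeping the same notation, we then have:
\begin{itemize}
\item $|A_j|(0)=1$, and $|A_j|\le2$ on balls about the origin whose radii tend to infinity;
\item $M_j$ misses a ball of radius $R_j$ whose center lies within distance $(K+1)R_j$ of the origin.
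\end{itemize}
We pass to subsequences freely. The functions $f_j(R_j\,\cdot)$ have a nonzero weak-$*$ limit. As in \eqref{weak}, there are $\alpha$ and $c>0$ with $|\partial^\alpha v_j(0,R_j^2)|\ge cR_j^{-|\alpha|}$. By \eqref{bounds}, all derivatives of order $|\alpha|+1$ are $O(R_j^{-|\alpha|-1})$. As in Lemma \ref{L3}, positive multiples of $v_j(\cdot,R_j^2)$ therefore converge locally uniformly to a nonzero polynomial $Q$. By Lemma \ref{L1}, $f_j\to\sgn Q$ almost everywhere. Hence $v_j\to v_\infty=e^{t\Delta}\sgn Q$ locally uniformly for $t>0$.

Let $M_\infty$ be the local Hausdorff limit of $M_j$, and let $\Omega_\infty$ be the interior of the closure of $\{Q>0\}$. Then $v_\infty=0$ on $M_\infty$, and $\partial\Omega_\infty\subset M_\infty$. Since $v_\infty(0,t)=0$, the set $\partial\Omega_\infty$ is not empty. So $\Omega_\infty$ satisfies \eqref{half}, and Lemma \ref{L1} gives $M_\infty=\partial\Omega_\infty$. This set lies in $\{Q=0\}$, so it is an algebraic cone by Theorem \ref{T2}.

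On the other hand, the $M_j$ are embedded and minimal with locally bounded curvature. So $M_\infty$ is a union of minimal discs of uniform size, each a smooth limit of discs in $M_j$. By embeddedness and the strong maximum principle, two such discs coincide near any common point. A generic line meets $M_\infty$ in finitely many points, so locally there are only finitely many sheets. Thus $M_\infty$ is a smooth embedded hypersurface, and $|A|(0)=1$ on it. But a cone that is smooth at its vertex is a hyperplane, a contradiction. \qed

\section{Proof of Theorem \ref{T3}(2): short times}\label{s5}

If $N=4$, Lemma \ref{L4} gives $3\det A=\tr A^3=0$, so $A$ has rank at most two. We may therefore assume this for general $N$. The principal curvatures are then $\kappa,-\kappa,0,\dots,0$, so $\tr A^5=0$ and \eqref{extra} holds. If $A\equiv0$, then $M$ is a hyperplane. Otherwise we work near a point where $A$ has rank two.

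We use the Gauss parametrization \cite{DG}. Near such a point, the unit normal $\nu$ of $M$ factors through a minimal immersion of a surface $\Sigma$ into $S^{N-1}$, also denoted by $\nu$. The fibers are open subsets of affine subspaces parallel to the normal spaces $N_z\Sigma$ of this immersion. So $M$ is locally parametrized by
\[
X(z,\xi)=X_0(z)+\xi,\qquad z\in\Sigma,\quad\xi\in N_z\Sigma .
\]
Since $M$ is the zero set of the entire function $v(\cdot,1)$, we have $X(z,\xi)\in M$ for \emph{all} $\xi\in N_z\Sigma$.

Let $z$ be a conformal coordinate in which $\Sigma$ has metric $e^{2\phi}|dz|^2$, and extend the inner product complex bilinearly. Then
\begin{equation}\label{struct}
\nu_{zz}=2\phi_z\nu_z+\beta ,
\end{equation}
where $\beta$ is a section of the complexified normal bundle. The Codazzi equation of $\Sigma$ says that $\nabla^\perp_{\bar z}\beta=0$.

Let $D$ be the lift of $\partial_z$ for which $DX$ is orthogonal to the fibers. Since $A$ is symmetric and trace-free,
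\begin{equation}\label{DX}
DX=2e^{-2\phi}p\,\nu_{\bar z},\qquad p=DX\cdot\nu_z=\alpha(z)-\beta\cdot\xi,
\end{equation}
where $\alpha=\partial_zX_0\cdot\nu_z$. These identities are affine in $\xi$, so they hold on whole fibers. Where $p\ne0$, the map $X$ is an immersion and $\kappa=e^{2\phi}/(2|p|)$. The curvature of $M$ is locally bounded, and therefore
\begin{equation}\label{nozero}
p\ \text{ has no zero on any fiber.}
\end{equation}

We claim that $\beta\equiv0$. Suppose not, and restrict to an open set where $\beta\ne0$. By \eqref{nozero}, the map $\xi\mapsto\beta\cdot\xi$ is not onto $\C$. So $\beta=\beta_0n$ with a scalar $\beta_0$ and a real unit normal field $n$. The Codazzi equation shows that $\beta_0$ is holomorphic and that $\nabla^\perp n=0$. Hence $\nu$, its first derivatives and $n$ span a fixed four-dimensional space. So $M$ is locally a cylinder over a hypersurface of $\R^4$, and we may take $N=4$.

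Change the conformal coordinate so that $\beta=n$, and write $\xi=sn$ with $s\in\R$. Then
\[
p=\alpha(z)-s,\qquad D=\partial_z+\omega(z)\partial_s,\qquad \omega=-\partial_zX_0\cdot n .
\]
By \eqref{nozero}, $\alpha$ is nowhere real. From \eqref{struct} and \eqref{DX} we get
\[
\bar DDX=2e^{-2\phi}\big((\bar Dp)\,\nu_{\bar z}+p\,n\big).
\]
Subtract this from its complex conjugate. Since $[D,\bar D]$ is a multiple of $\partial_s$ and $\partial_sX=n$, we obtain
\begin{equation}\label{CR}
\bar Dp=0,\qquad [D,\bar D]=2e^{-2\phi}(\bar p-p)\,\partial_s .
\end{equation}

We now write out \eqref{extra}. Put $h=|A|^2=e^{4\phi}/(2|p|^2)$. In the coordinates $(\re z,\im z,s)$, the volume density of $M$ is $\rho=4e^{-2\phi}|p|^2$. With $A=-d\nu$, we have
\[
\nabla h=\frac2\rho\big((\bar Dh)D+(Dh)\bar D\big)+h_s\partial_s,\qquad A(D)=-\frac{e^{2\phi}}{2\bar p}\,\bar D,\qquad A(\partial_s)=0 .
\]
As $\omega$ does not depend on $s$, we also have $\Div_M(\psi D)=\rho^{-1}D(\rho\psi)$ for any function $\psi$. Hence
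\[
\Div_M(A\nabla h)=-\frac2\rho\,\re D\big(e^{2\phi}p^{-1}Dh\big).
\]
Since $D\bar p=0$ by \eqref{CR}, equation \eqref{extra} becomes
\begin{equation}\label{pole}
\re\Big[p\,D\big(e^{-2\phi}D(e^{8\phi}p^{-2})\big)\Big]=0 .
\end{equation}

The function $Dp=\alpha_z-\omega$ does not depend on $s$. So the expression in brackets equals
\[
\frac{6e^{6\phi}(Dp)^2}{(\alpha-s)^3}+\frac{c_2(z)}{(\alpha-s)^2}+\frac{c_1(z)}{\alpha-s}
\]
for some functions $c_1,c_2$. For fixed $z$, this is a rational function of $s$ whose only possible pole is $\alpha$. By \eqref{pole}, on the real axis it is the negative of its conjugate, whose only possible pole is $\bar\alpha\ne\alpha$. So it has no pole, and $Dp=0$.

Together with \eqref{CR}, this gives
\[
0=[D,\bar D]\,p=2e^{-2\phi}(p-\bar p).
\]
Hence $\alpha$ is real, a contradiction. This proves that $\beta\equiv0$.

Thus $\Sigma$ is totally geodesic, and $\nu$ takes its values in a three-dimensional subspace on an open subset of $M$. Since $M$ is connected and analytic, this holds on all of $M$. Therefore $\Omega=\Omega'\times\R^{N-3}$, where $\Omega'\subset\R^3$ has a connected smooth boundary and satisfies \eqref{half}. By the three-dimensional result \cite[Theorem 1.2]{CSU} recalled in Section \ref{s1}, $\partial\Omega'$ is a plane or a helicoid. \qed

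\appendix
\section{Appendix}

\begin{lemma}\label{LA}
Let $p$ be a real $\Lambda$-periodic trigonometric polynomial on $W$. Suppose that $\nabla p\ne0$ at a zero $w_0$ of $p$, and that $\{p=0\}$ is minimal near $w_0$. Then, near $w_0$, this set is a hyperplane orthogonal to a nonzero element of $\Lambda^*$.
\end{lemma}

\begin{proof}
Let $m=\dim W$; the case $m=1$ is trivial. Take coordinates $\theta_j=\xi_j\cdot w$, where $\xi_1,\dots,\xi_m$ is a basis of $\Lambda^*$. Then $p$ is a Laurent polynomial in the variables $e^{i\theta_j}$. Let $q$ be its irreducible factor that vanishes at $w_0$. After renumbering, we may assume that $q$ is a polynomial of positive degree in $e^{i\theta_m}$ with nonzero constant term. Write $\theta=(\theta',\theta_m)$, and put
\[
\mathcal Mq=(\nabla q\cdot\nabla q)\,\Delta q-D^2q(\nabla q,\nabla q),
\]
where the derivatives refer to the Euclidean structure of $W$. By minimality, $\mathcal Mq$ vanishes on the real hypersurface $\{q=0\}$ near $w_0$. So $q$ divides $\mathcal Mq$.

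Order $\mathbb Q^{m-1}$ by a linear form with rationally independent coefficients. The formal series $\sum_{\zeta\in\mathbb Q^{m-1}}c_\zeta e^{i\zeta\cdot\theta'}$ with well-ordered support form an algebraically closed field \cite{M}, on which the derivatives in $\theta'$ act termwise. In this field $q$ has a root
\[
e^{i\theta_m}=c\,e^{ia\cdot\theta'}(1+\varepsilon),\qquad c\ne0,\quad a\in\mathbb Q^{m-1},
\]
where $\varepsilon$ has only positive exponents. The root is simple, because $q$ is irreducible. Put
\[
\varrho=\theta_m-a\cdot\theta'+i\log(1+\varepsilon).
\]
Implicit differentiation gives $\mathcal Mq=(\partial q/\partial\theta_m)^3\,\mathcal M\varrho$ at the root. Hence $\mathcal M\varrho=0$.

Suppose that $\varepsilon\ne0$, and let $\zeta$ be its lowest exponent. The vectors $\ell_1=\nabla(\theta_m-a\cdot\theta')$ and $\ell_2=\nabla(\zeta\cdot\theta')$ are real and linearly independent. The coefficient of $e^{i\zeta\cdot\theta'}$ in $\mathcal M\varrho$ is a nonzero multiple of
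\[
|\ell_1|^2|\ell_2|^2-(\ell_1\cdot\ell_2)^2>0,
\]
which is impossible. So $\varepsilon=0$. Choose an integer $n\ge1$ with $na\in\mathbb Z^{m-1}$. Then $q$ divides $e^{in\theta_m}-c^ne^{ina\cdot\theta'}$, so $n\theta_m-na\cdot\theta'$ is constant on $\{p=0\}$ near $w_0$.
\end{proof}

\end{document}
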